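# The $p$-energy bound for the Lovász number and the vector chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elphick, Tang and Zhang bounded the projective rank of a graph from below by the ratio of its positive and negative $p$-energies. They conjectured that for $p\ge 2$ the same bound holds for the vector chromatic number. We prove that for every real $p\ge2$ it holds for the Lovász number of the complement. We then settle the conjecture for every exponent: it is true for integer $p$ and false for non-integer $p$. For the projective rank itself, we prove a majorization inequality that contains all the $p$-energy bounds and can be stronger than all of them by an unbounded factor.

## 1. Introduction

Graphs are finite and simple and have at least one edge. A *weighted adjacency matrix* of $G$ is a nonzero Hermitian matrix $A$ with $A_{uv}=0$ unless $uv$ is an edge. Write $A=A_+-A_-$ for its decomposition into positive and negative spectral parts. Both parts are nonzero, since $\operatorname{tr}A=0$. For $p\ge0$, summing over the eigenvalues of $A$, put

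$$\mathcal E_p^+(A)=\sum_{\lambda>0}\lambda^p,\qquad \mathcal E_p^-(A)=\sum_{\lambda<0}|\lambda|^p,\qquad R_p(A)=\frac{\mathcal E_p^+(A)}{\mathcal E_p^-(A)},$$

$$f_p(A)=1+\max\{R_p(A),R_p(A)^{-1}\}^{1/|p-1|}.$$

For $p=1$ and $p=\infty$, $f_p$ is defined as a limit. We write $R_p(G)$ and $f_p(G)$ when $A$ is the ordinary adjacency matrix.

A *vector $k$-colouring* of $G$ is a real positive semidefinite matrix $M$ with unit diagonal and $M_{uv}\le-1/(k-1)$ on every edge. It is *strict* if equality holds on every edge. The least $k\ge2$ admitting a vector $k$-colouring is the vector chromatic number $\chi_v(G)$. The least $k$ admitting a strict one is $\bar\vartheta(G)=\vartheta(\overline G)$, the Lovász number of the complement [10].

The *projective rank* $\xi_f(G)$ is the infimum of $d/b$ over all families of rank-$b$ orthogonal projectors $P_v$ on $\mathbb C^d$ with $P_uP_v=0$ on edges. It is known [10, 12] that

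$$\chi_v\le\bar\vartheta\le\xi_f\le\min\{\chi_f,\chi_q,\xi\}\le\chi ,$$

where $\chi_f$, $\chi_q$ and $\xi$ are the fractional chromatic number, the quantum chromatic number and the orthogonal rank.

### Previous results

The main theorem of Elphick, Tang and Zhang [7] is

$$\xi_f(G)\ge f_p(A)\qquad(p\ge0). \tag{1}$$

It unifies the Elphick–Wocjan inertia bound ($p=0$), the Ando–Lin bound ($p=2$) and Hoffman's bound ($p=\infty$).

Stronger statements were known at two exponents. Coutinho, Spier and Zhang [6] proved $\chi_v(G)\ge f_2(G)$. Hoffman's bound holds for $\bar\vartheta$ by Lovász [11], and for $\chi_v$ by Galtman [8] and Bilu [2]. This led to the following conjecture.

**Conjecture** ([7, Section 6]). $\chi_v(G)\ge f_p(G)$ for every graph $G$ and every $p\ge2$.

Recently, Coutinho and Higino [5] proved the strong Hoffman bound for $\bar\vartheta$: the largest eigenvalue is at most the sum of the absolute values of the $\bar\vartheta-1$ most negative eigenvalues, the last one counted fractionally. To my knowledge, neither $\bar\vartheta\ge f_p$ nor $\chi_v\ge f_p$ was known for any finite $p\ne2$.

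### New results

The first theorem replaces $\xi_f$ in (1) by $\bar\vartheta$.

**Theorem 1.** Let $A$ be a weighted adjacency matrix of $G$. Then
$$\bar\vartheta(G)\ge f_p(A)\qquad\text{for every real } p\ge 2-\frac1{\bar\vartheta(G)},$$
and in particular for every $p\ge2$.

Some restriction on $p$ is needed. For each $1<p<3/2$, the quotient $f_p(G)/\bar\vartheta(G)$ is unbounded (Proposition 8).

The second theorem settles the conjecture.

**Theorem 2.** Let $p>1$. The inequality $\chi_v(G)\ge f_p(G)$ holds for all graphs if and only if $p$ is an integer. More precisely:

* **(a)** If $p\ge2$ is an integer, then $\chi_v(G)\ge f_p(A)$ for every entrywise nonnegative weighted adjacency matrix $A$ of $G$.
* **(b)** If $p>2$ is not an integer, there is a constant $K_p$ such that $f_p(G)$ is unbounded on the graphs with $\chi_v(G)\le K_p$.
* **(c)** If $1<p<2$, then $f_p(G)/\chi_v(G)$ is unbounded.

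The graphs in (b) and (c) are unweighted. For $0\le p\le1$ the inequality fails for $C_5$, as noted in [7], so all exponents are now decided.

The third theorem strengthens (1) over the whole range $p\ge0$. Let $L_A(j)$ be the sum of the $j$ largest eigenvalues of $A_-$, padded with zeros. Extend $L_A$ to $[0,\infty)$ by linear interpolation.

**Theorem 3.** Let $A$ be a weighted adjacency matrix of $G$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, and let $r=\xi_f(G)-1$. Then
$$\lambda_1+\dots+\lambda_m\le L_A(rm)\qquad(1\le m\le n). \tag{2}$$
Consequently, every convex $F:[0,\infty)\to\mathbb R$ with $F(0)=0$ satisfies
$$r\sum_{\lambda_i>0}F(\lambda_i/r)\le\sum_{\lambda_i<0}F(|\lambda_i|). \tag{3}$$

To recover (1), apply (3) to $\pm A$. Take $F(x)=x^p$ if $p>1$, and take $F(x)=-x^p$ for $x>0$ if $0\le p<1$. For real weights, the case $m=1$ of (2) follows from [5]. Section 5 gives graphs on which (2) yields an arbitrarily large bound, while (1) and the case $m=1$ yield only $2+o(1)$.

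## 2. A trace inequality and the proof of Theorem 1

In this section $A$ is Hermitian and $M$ is a real positive semidefinite matrix with unit diagonal. Let $k\ge2$ and $r=k-1$, and put
$$\Delta=A+r\,M\circ A,$$
where $\circ$ is the entrywise product. If $A$ is a weighted adjacency matrix and $M$ is a strict vector $k$-colouring, then $\Delta=0$.

**Lemma 4.** Let $h:[0,\infty)\to[0,\infty)$ be nondecreasing with $h(0)=0$. Suppose that for each $a>0$ there is $c(a)\ge0$ with
$$(a+y)h(y)\ \ge\ \frac kr\,a\,h(a/r)+c(a)\Big(y-\frac ar\Big)\qquad\text{for all }y\ge0. \tag{4}$$
Set $c(0)=0$. Then
$$k\operatorname{tr}\big[A_+h(A_+/r)\big]-k\operatorname{tr}\big[A_-h(A_-)\big]\ \le\ \operatorname{tr}\big[\Delta\,(c(A_+)+h(A_-))\big].$$

*Proof.* Write $A=\sum_i\lambda_iE_i$, where the $E_i$ are the rank-one projectors of an orthonormal eigenbasis. Following Bapat and Sunder [1], define
$$\pi_{ij}=\operatorname{tr}\big[E_i(M\circ E_j)\big].$$
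These numbers are nonnegative by the Schur product theorem. They are symmetric in $i,j$ because $M$ is symmetric. Also $\sum_j\pi_{ij}=1$, because $M\circ I=I$. With $\delta_i=\operatorname{tr}(E_i\Delta)$ we have
$$r\sum_j\pi_{ij}\lambda_j=\delta_i-\lambda_i. \tag{5}$$

Put $y_j=\max\{-\lambda_j,0\}$. We estimate
$$\Sigma=\sum_{i:\lambda_i>0}\ \sum_j\pi_{ij}(\lambda_i+y_j)h(y_j)$$
in two ways.

By (5), $\sum_j\pi_{ij}y_j\ge-\sum_j\pi_{ij}\lambda_j=(\lambda_i-\delta_i)/r$. Applying (4) with $a=\lambda_i$ therefore gives
$$r\Sigma\ \ge\ \sum_{i:\lambda_i>0}\big(k\lambda_ih(\lambda_i/r)-c(\lambda_i)\delta_i\big). \tag{6}$$

Next consider the terms with $\lambda_i\le0$, which were omitted from $\Sigma$. Since $h(y_j)=0$ when $\lambda_j>0$, their sum is
$$\sum_{\lambda_i,\lambda_j\le0}\pi_{ij}(y_j-y_i)h(y_j)=\frac12\sum_{\lambda_i,\lambda_j\le0}\pi_{ij}(y_j-y_i)\big(h(y_j)-h(y_i)\big)\ \ge\ 0.$$
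Add these terms to $\Sigma$ and sum over $i$ first, using (5) and symmetry. This gives
$$r\Sigma\ \le\ \sum_j(\delta_j-\lambda_j+ry_j)h(y_j)=\sum_j(\delta_j+ky_j)h(y_j). \tag{7}$$
Comparing (6) and (7) proves the lemma. ∎

**Lemma 5.** Let $p\ge2-1/k$ and $\gamma=(p-1)k+1$. Then
$$k\big(r^{1-p}\mathcal E_p^+(A)-\mathcal E_p^-(A)\big)\ \le\ \operatorname{tr}\Big[\Delta\big(\gamma r^{1-p}A_+^{p-1}+A_-^{p-1}\big)\Big]. \tag{8}$$

*Proof.* Take $h(y)=y^{p-1}$ and $c(a)=\gamma(a/r)^{p-1}$ in Lemma 4. After the substitution $y=sa/r$, condition (4) reads
$$g(s):=rs^{p-1}+s^p-k-\gamma(s-1)\ge0\qquad(s\ge0).$$
We have $g(1)=g'(1)=0$ and $g''(s)=(p-1)s^{p-3}\big(ps-r(2-p)\big)$. If $p\ge2$, then $g$ is convex, so $g\ge0$.

If $2-1/k\le p<2$, put $s_0=r(2-p)/p<1$. On $[s_0,\infty)$ the function $g$ is convex, hence nonnegative. On $[0,s_0]$ it is concave, with $g(s_0)\ge0$ and $g(0)=(p-2)k+1\ge0$. So it is nonnegative there too. ∎

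*Proof of Theorem 1.* Let $k=\bar\vartheta(G)$ and let $M$ be a strict vector $k$-colouring. Then $\Delta=0$, so (8) gives $R_p(A)\le r^{p-1}$. The same holds for $-A$. Hence $f_p(A)\le 1+r=k$. ∎

Condition (4) also holds for every convex nondecreasing $h$ with $h(0)=0$, because $(a+y)h(y)$ is then convex and nondecreasing in $y$. For all such $h$ we therefore have the more general inequality
$$\sum_{\lambda>0}\lambda\, h\Big(\frac{\lambda}{\bar\vartheta(G)-1}\Big)\le\sum_{\lambda<0}|\lambda|\,h(|\lambda|).$$

Theorem 1 also answers, for $p\ge2$, a question from [7, Section 6]. The case $p=2$ is due to Guo and Spiro [9].

**Corollary 6.** If $G$ has a homomorphism to an edge-transitive graph $H$, then $f_p(G)\le1+\lambda_{\max}(H)/|\lambda_{\min}(H)|$ for all $p\ge2$.

*Proof.* If $H$ is bipartite, both sides equal $2$. Otherwise $H$ is vertex-transitive once its isolated vertices are deleted. The projector $E$ onto its least eigenspace is then constant on the diagonal and constant on edges. The diagonal of the identity $A_HE=\lambda_{\min}E$ gives $E_{uv}/E_{uu}=\lambda_{\min}/\lambda_{\max}$ on edges. So $E/E_{uu}$ is a strict vector colouring of $H$ with the required value. Pull it back to $G$ and apply Theorem 1. ∎

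## 3. Integer exponents: proof of Theorem 2(a)

For a non-strict colouring, the right side of (8) has no evident sign. We show that it is nonpositive when the edge weights are extremal.

Let $p\ge2$ be an integer, let $k=\chi_v(G)$ and $r=k-1\ge1$, and let $M$ be a vector $k$-colouring. Let $\mathcal K$ be the set of matrices $\pm N$, where $N$ is a nonnegative weighted adjacency matrix of $G$. The function $R_p$ is continuous and scale invariant on $\mathcal K$, so it attains its maximum $\rho$ at some $A=\varepsilon N$ with $\varepsilon=\pm1$. Since $\mathcal K=-\mathcal K$, it suffices to prove $\rho\le r^{p-1}$. Suppose instead that
$$\rho>r^{p-1}\ge1.$$

**The first-order condition.** Let $\phi(x)=x_+^p-\rho\,x_-^p$, where $x_\pm=\max\{\pm x,0\}$. This function is continuously differentiable, so $X\mapsto\operatorname{tr}\phi(X)$ is differentiable with gradient $\phi'(X)$. The function $\operatorname{tr}\phi$ is nonpositive on $\mathcal K$ and zero at $A$. A nonzero weight $A_{uv}=A_{vu}$ can be varied in both directions within $\mathcal K$. Hence
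$$(A_+^{p-1})_{uv}+\rho\,(A_-^{p-1})_{uv}=0\qquad\text{whenever }A_{uv}\ne0. \tag{9}$$

**Signs.** We have $\varepsilon^p=1$. This is clear if $p$ is even. If $p$ is odd, then $\varepsilon\operatorname{tr}N^p=\mathcal E_p^+(A)-\mathcal E_p^-(A)>0$, which forces $\varepsilon=1$. Therefore
$$A_{uv}(A^{p-1})_{uv}=N_{uv}(N^{p-1})_{uv}\ge0 .$$
Now $A^{p-1}=A_+^{p-1}+(-1)^{p-1}A_-^{p-1}$. By (9), whenever $A_{uv}\neq0$,
$$(A^{p-1})_{uv}=\big(1+(-1)^p/\rho\big)(A_+^{p-1})_{uv}.$$
The factor in brackets is positive, because $\rho>1$. Thus
$$A_{uv}(A_+^{p-1})_{uv}\ge0\qquad\text{for all }u,v. \tag{10}$$

**Conclusion.** By (9), the right side of (8) equals
$$\Big(\gamma r^{1-p}-\frac1\rho\Big)\sum_{u,v:\ A_{uv}\ne0}(1+rM_{uv})\,A_{uv}(A_+^{p-1})_{uv}.$$
The first factor is positive, since $\gamma\ge1$ and $\rho>r^{p-1}$. Each summand is nonpositive, by (10) and because $1+rM_{uv}\le0$ on edges. So (8) gives $\rho=R_p(A)\le r^{p-1}$, a contradiction. ∎

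## 4. Non-integer exponents

We first show that, for non-integer $p$, unweighted graphs can imitate arbitrary real weights. We then construct weighted counterexamples.

Write $\|\cdot\|_p$ for the Schatten norm and $J$ for an all-ones matrix. We use three standard facts about Hermitian matrices, for $p\ge1$.

* **(F1)** $\big|\,\|X_\pm\|_p-\|Y_\pm\|_p\big|\le\|X-Y\|_p$. Indeed, $\|X_+\|_p$ is the maximum of $\operatorname{tr}XZ$ over all $Z\succeq0$ in the unit ball of the dual norm.
* **(F2)** $\|X\otimes Y\|_p=\|X\|_p\|Y\|_p$, and $(X\otimes P)_\pm=X_\pm\otimes P$ when $P\succeq0$.
* **(F3)** $\|X\|_q\le\|X\|_p\le(\operatorname{rank}X)^{1/p-1/q}\|X\|_q$ for $p\le q$.

### 4.1 Removing signs and weights

**Proposition 7.** Let $p>1$ be a non-integer and let $W$ be a real weighted adjacency matrix of a graph $H$. There are unweighted graphs $G_j$, each with a homomorphism to $H$, such that $R_p(G_j)\to R_p(W)$. In particular, $\chi_v(G_j)\le\chi_v(H)$.

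*Proof for $p>2$.* Write $\operatorname{abs}(X)$ for the entrywise absolute value of $X$.

*Step 1: there is a real $S\succeq0$ with $\|\operatorname{abs}(S)\|_p<\|S\|_p$.* This is a positive semidefinite version of the failure of pointwise domination in Schatten classes, due to Peller and Simon [13].

Let $\ell=\lfloor p\rfloor+2$, so that $\binom p\ell<0$. Let $C$ be the adjacency matrix of the $\ell$-cycle, and let $C'$ be obtained from it by negating one edge. A closed walk of length at most $\ell$ uses every edge an even number of times, except for the $2\ell$ walks that go once around the cycle. So $\operatorname{tr}C^j=\operatorname{tr}C'^j$ for $j<\ell$, and $\operatorname{tr}C^\ell-\operatorname{tr}C'^\ell=4\ell$. The binomial series gives
$$\operatorname{tr}(I+\tau C)^p-\operatorname{tr}(I+\tau C')^p=4\ell\binom p\ell\tau^\ell+O(\tau^{\ell+1})<0$$
for small $\tau>0$. Take $S=I+\tau C'$, rescaled so that $\|S\|_p=1$.

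*Step 2: removing signs.* The matrix
$$N_q=W\otimes S^{\otimes q}+\operatorname{abs}(W)\otimes\operatorname{abs}(S)^{\otimes q}$$
is entrywise nonnegative. Its support graph maps homomorphically to $H$ by the first coordinate. The second summand has $p$-norm tending to $0$ as $q\to\infty$. By (F1) and (F2), $R_p(N_q)\to R_p(W)$.

*Step 3: removing weights.* Fix a large $q$, and let $N$ be $N_q$ rescaled to have entries in $[0,1]$. Replace each vertex by $b$ copies. Join each copy of $u$ to each copy of $v$ independently with probability $N_{uv}$. The resulting graph maps to $H$ and has adjacency matrix $N\otimes J_b+\Xi$, where $\Xi$ has mean zero.

A closed $4$-walk on four distinct vertices contributes $0$ to $\mathbb E\operatorname{tr}\Xi^4$. Hence $\mathbb E\operatorname{tr}\Xi^4=O(b^3)$, and some outcome has $\|\Xi\|_\infty=O(b^{3/4})$. For that outcome, since $p>2$,
$$\|\Xi\|_p^p\le\|\Xi\|_\infty^{p-2}\|\Xi\|_2^2=O\big(b^{3(p-2)/4+2}\big)=o(b^p).$$
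As $\|J_b\|_p=b$, (F1) and (F2) show that the value of $R_p$ for this graph tends to $R_p(N)$ as $b\to\infty$.

*Proof for $1<p<2$.* If $d$ is a power of $4$, there are $w=d/2+1$ orthonormal bases of $\mathbb R^d$ such that vectors from different bases have inner product $\pm1/\sqrt d$ [3]. Let $M$ be the Gram matrix of these $wd$ vectors. Its only nonzero eigenvalue is $w$, with multiplicity $d$.

Let $B$ and $C$ be the $0/1$ matrices marking the inner products $+1/\sqrt d$ and $-1/\sqrt d$ respectively, and put $P=\frac12\sqrt d\,M\succeq0$. Then
$$B+C=J_{wd}-I_w\otimes J_d,\qquad B-C=2P-\sqrt d\,I.$$
Here $\|P\|_p$ has order $d^{3/2+1/p}$, while $\|B+C\|_p=O(d^2)$ and $\|\sqrt d\,I\|_p=O(d^{1/2+2/p})$. So
$$\|B-P\|_p,\ \|C+P\|_p\le\eta_d\|P\|_p,\qquad \eta_d=O\big(d^{1/2-1/p}+d^{1/p-1}\big)\to0. \tag{11}$$

By continuity and scaling we may assume that $W$ has integer entries. Fix $q$ with $|W_{uv}|\le2^{q-1}$ for all $u,v$. The $2^q$ tensor products of $q$ factors from $\{B,C\}$ are symmetric $0/1$ matrices with pairwise disjoint supports. By (11), half of them equal $P^{\otimes q}$ and half equal $-P^{\otimes q}$, up to errors of $p$-norm $o(\|P\|_p^q)$ as $d\to\infty$.

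Replace each entry $W_{uv}=W_{vu}$ by a sum of $|W_{uv}|$ distinct products of the appropriate sign. This gives the adjacency matrix $A$ of a graph that maps to $H$, with $\|A-W\otimes P^{\otimes q}\|_p=o(\|P\|_p^q)$. Now apply (F1) and (F2). ∎

The same matrices limit how far Theorem 1 can be extended.

**Proposition 8.** For each $1<p<3/2$, the quotient $f_p(G)/\bar\vartheta(G)$ is unbounded.

*Proof.* Let $G$ have the adjacency matrix $C$ in (11). The matrix $M$ shows that $\bar\vartheta(G)\le1+\sqrt d$. By (11) and (F1),
$$f_p(G)\ge\Big(\frac{1-\eta_d}{\eta_d}\Big)^{p/(p-1)}=\Omega\big(d^{\min\{1,\,(2-p)/(2p-2)\}}\big).$$
The exponent exceeds $1/2$ when $p<3/2$. ∎

### 4.2 Proof of Theorem 2(b)

Fix a non-integer $p>2$. Choose $s\in(0,1/4]$ with $1/s$ an integer and
$$24e\cdot16^p s^{p-2}\le\tfrac12 .$$
For $m\ge1$, let $d=24m/s^2$. Let $H_m$ be the graph on $\{\pm1\}^d$ in which $x\sim y$ when $\langle x,y\rangle\le-sd/8$. The unit vectors $x/\sqrt d$ show that
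$$\chi_v(H_m)\le K_p:=1+8/s.$$
We construct weights on $H_m$ that approximate the rank-one projector $P=2^{-d}J$.

For real $\sigma$, let
$$T_\sigma(x,y)=2^{-d}\prod_{l=1}^d(1-\sigma x_ly_l).$$
Each character $x_S=\prod_{l\in S}x_l$ is an eigenvector of $T_\sigma$ with eigenvalue $(-\sigma)^{|S|}$. For $0\le i\le m$, put
$$\sigma_i=s\Big(1+\frac im\Big)\in[s,2s],\qquad c_i=\prod_{0\le l\le m,\ l\ne i}\frac{m+l}{l-i}.$$
The $c_i$ are the Lagrange coefficients for evaluation at $0$ from the nodes $\sigma_i$. So $\sum_ic_i=1$, and $\sum_ic_i\sigma_i^j=0$ for $1\le j\le m$. Moreover $|c_i|\le\binom{2m}m\binom mi$, which gives $\sum_i|c_i|\le8^m$.

Let $T=\sum_ic_iT_{\sigma_i}$. Its eigenvalue on characters of degree $j$ is $1$ for $j=0$ and $0$ for $1\le j\le m$. For $j>m$ it has absolute value at most $8^m(2s)^j\le(16s)^j$. Since $\binom dj\le(ed/m)^j$ for $j>m$,
$$\|T-P\|_p^p\le\sum_{j>m}\big(24e\cdot16^ps^{p-2}\big)^j\le2^{-m}. \tag{12}$$

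Now suppose $x$ and $y$ are equal or nonadjacent, and let $\sigma\in[s,2s]$. The inequality $\log(1-u)\le-u-u^2/4$ holds for $|u|\le1/2$, and it gives
$$0\le2^dT_\sigma(x,y)\le\exp\Big(-\sigma\langle x,y\rangle-\frac{\sigma^2d}4\Big)\le\exp\Big(-\frac{s^2d}8\Big)=e^{-3m}.$$
Let $W_m$ be $T$ with all these entries set to zero. It is supported on the edges of $H_m$, and
$$\|W_m-T\|_p\le\|W_m-T\|_2\le(8e^{-3})^m. \tag{13}$$

By (12), (13) and (F1), $\|(W_m)_+\|_p\to1$ and $\|(W_m)_-\|_p\to0$. Thus $R_p(W_m)\to\infty$. Proposition 7 now gives unweighted graphs with $\chi_v\le K_p$ and $f_p$ arbitrarily large. ∎

On these graphs, Theorem 1 certifies from the ordinary spectrum that $\bar\vartheta$ is arbitrarily large. The previously known cases $p=2$ and $p=\infty$ give at most $K_p$.

### 4.3 Proof of Theorem 2(c)

Fix $1<p<2$ and an integer $m$ with $m\cdot\min\{1-\frac1p,\frac1p-\frac12\}\ge1$. Fix distinct $s_0,\dots,s_m\in[0.5,0.55]$, and reals $c_i$ with $\sum_i c_i=1$ and $\sum_i c_is_i^j=0$ for $1\le j\le m$. Implied constants below depend only on these choices.

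Let $d\to\infty$, and put
$$t=\lceil\log^2d\rceil,\qquad D_j=\binom dj,\qquad n=d^mD_t,\qquad \nu=nD_t^{1/p}.$$
Define
$$Q(z)=\frac1{t!}\sum_ic_i\big(z-s_i\sqrt{td}\big)^t=\frac{z^t}{t!}+Q_1(z).$$
By the choice of the $c_i$, we have $\deg Q_1<t-m$.

Choose $x^1,\dots,x^n\in\{\pm1\}^d$ independently and uniformly. For a polynomial $q$, let $[q]$ be the $n\times n$ matrix with entries $q(\langle x^u,x^v\rangle)$. Let $H$ be the graph joining $u$ and $v$ when $\langle x^u,x^v\rangle\le-\sqrt d$, so that $\chi_v(H)\le1+\sqrt d$. Let $W$ be $[Q]$ restricted to the edges of $H$. We show that $W$ is close to $X=[z^t/t!]$.

**Expansion in characters.** For $j\le t$, let $Y_j$ have entries $\sum_{|S|=j}x^u_Sx^v_S$. It is positive semidefinite, has rank at most $D_j$, and has trace $nD_j$. Also
$$\mathbb E\|Y_j\|_2^2=nD_j^2+n(n-1)D_j\le2n^2D_j.$$
By (F3) and the bound $D_{t-j}\le(2t/d)^jD_t$,
$$\|Y_t\|_p\ge\nu,\qquad \mathbb E\|Y_{t-j}\|_p\le\sqrt2\,\nu\,(2t/d)^{j/p}. \tag{14}$$

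Let $Z=z_1+\dots+z_d$ be a sum of independent uniform signs, and let $0\le a\le\sqrt{td}$. If $|S|=t-j$, the coefficient of $z_S$ in $(Z-a)^t/t!$ has absolute value at most
$$\frac1{j!}\,\mathbb E(Z+a)^j\le\big(2\sqrt{td}\big)^j. \tag{15}$$
To see this, expand the product of $t$ factors. In any term contributing to $z_S$, we can select one occurrence of each variable in $S$. There are $t!/j!$ choices of positions, and in the remaining $j$ positions every variable occurs an even number of times. This gives the left side of (15). The inequality in (15) follows from $0\le \mathbb EZ^l\le(td)^{l/2}$ for $l\le t$.

When $a=0$, all coefficients are nonnegative and those of degree $t$ equal $1$. Substituting $z_l=x^u_lx^v_l$ shows that $X\succeq Y_t\succeq0$. Hence $\|X\|_p\ge\nu$.

The difference $W-X$ consists of three parts, which we bound in turn.

**The lower-order terms.** By (14), (15) and the degree bound on $Q_1$,
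$$\mathbb E\|[Q_1]\|_p=O(\nu)\sum_{j>m}\Big(2\sqrt{td}\,(2t/d)^{1/p}\Big)^j=O(\nu/d).$$

**The deleted diagonal.** We have $|Q(d)|=O(d^t/t!)=O(D_t)$, since $t^2=o(d)$. So the diagonal has $p$-norm
$$O(D_tn^{1/p})=O\big(\nu\, d^{-m(1-1/p)}\big)=O(\nu/d).$$

**The deleted off-diagonal entries.** For $\zeta\ge-0.05$ we have
$$(\zeta-s_i)^2e^{-\zeta^2/2}\le0.36.$$
For $\zeta\le s_i$ this is immediate. For $\zeta\ge s_i$ the left side is at most $(\zeta-\frac12)^2e^{-\zeta^2/2}$. On $[\frac12,\infty)$ this function is largest at $\zeta=(1+\sqrt{33})/4$, where it is less than $0.35$.

Hoeffding's inequality gives $\Pr(Z=\zeta\sqrt{td})\le e^{-t\zeta^2/2}$, and $Z$ takes $d+1$ values. Using $t^t\le e^tt!$ and $0.36e<0.98$, we obtain for large $d$
$$\mathbb E\big[Q(Z)^2\,\mathbf 1_{Z>-\sqrt d}\big]=O\Big(\frac{d\,(0.36\,td)^t}{t!^2}\Big)=O\big(d\cdot0.98^tD_t\big).$$
By (F3), the matrix of deleted off-diagonal entries has expected $p$-norm
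$$O\Big(n^{1/p-1/2}\cdot n\sqrt{d\cdot0.98^tD_t}\Big)=O\big(\nu\,d^{(m+1)/2}\,0.98^{t/2}\big)=O(\nu/d).$$

**Conclusion.** Some outcome therefore has $\|W-X\|_p=O(\nu/d)$. By (F1), $\|W_+\|_p\ge(1-o(1))\nu$ and $\|W_-\|_p=O(\nu/d)$. So $f_p(W)=\Omega(d^{p/(p-1)})$, while $\chi_v(H)\le1+\sqrt d$. Proposition 7 completes the proof. ∎

## 5. Projective rank: proof of Theorem 3

We construct a positive contraction that fixes the top $m$ eigenvectors and is orthogonal to $A$. Certificates of this kind were used for $m=1$ in [4, 5]. The projector $Q$ below is the one used in [7].

Let $(P_v)$ be rank-$b$ projectors on $\mathbb C^d$ with $P_uP_v=0$ on edges. Put
$$Q=\sum_ve_ve_v^*\otimes P_v .$$
Then $Q$ is a projector and $Q(A\otimes I)Q=0$. Also $\operatorname{tr}_2Q=bI$, where $\operatorname{tr}_2$ is the partial trace over $\mathbb C^d$.

Let $U$ be the span of orthonormal eigenvectors for $\lambda_1,\dots,\lambda_m$, and let $E$ be the projector onto $U$. Let $Q'$ be the projector onto $Q(U\otimes\mathbb C^d)$, and set $T=b^{-1}\operatorname{tr}_2Q'$. Then:

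* $0\preceq T\preceq I$, since $0\preceq Q'\preceq Q$.
* $\operatorname{tr}T\le md/b$, since $\operatorname{rank}Q'\le md$.
* $\operatorname{tr}AT=0$, since $Q'=QQ'Q$.
* $TE=E$, by taking the partial trace of $Q'(E\otimes I)=Q'Q(E\otimes I)=Q(E\otimes I)$.

So $Z=T-E=(I-E)T(I-E)$ satisfies $0\preceq Z\preceq I$ and $\operatorname{tr}Z\le(d/b-1)m$. In an eigenbasis of $A$, the diagonal entries of $Z$ lie in $[0,1]$. Therefore
$$\lambda_1+\dots+\lambda_m=\operatorname{tr}AE=-\operatorname{tr}AZ\le\operatorname{tr}A_-Z\le L_A\big((d/b-1)m\big).$$
Letting $d/b\to\xi_f(G)$ proves (2).

For $t\ge0$ we have $L_A(x)\le tx+\sum_{\lambda_i<0}(|\lambda_i|-t)_+$. Apply (2) with $m$ equal to the number of eigenvalues exceeding $rt$; the case $m=0$ is trivial. This gives
$$\sum_{\lambda_i>0}(\lambda_i-rt)_+\le\sum_{\lambda_i<0}(|\lambda_i|-t)_+,$$
which is (3) for $F(x)=(x-t)_+$. For linear $F$, (3) is an equality because $\operatorname{tr}A=0$. On any finite subset of $[0,\infty)$, a convex $F$ with $F(0)=0$ agrees with a linear function plus a nonnegative combination of the functions $(x-t)_+$. This proves (3). ∎

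**Example.** Fix $k\ge3$ and let $a\ge k$. Let $G$ be the disjoint union of $K_{a,a}$, $k$ copies of $K_k$, and $a$ copies of $K_2$. Then
$$\mathcal E_p^+=a^p+a+k(k-1)^p,\qquad \mathcal E_p^-=a^p+a+k(k-1).$$
By the mean value theorem, for every $p\ge0$,
$$\log(f_p(G)-1)\le k\log k\cdot(k/a)^{\max\{p,1\}}\le \frac{k^2\log k}{a}.$$
So $\sup_pf_p(G)\to2$ as $a\to\infty$. The case $m=1$ of (2) also gives only $2$.

In contrast, $m=k+1$ gives $a+k(k-1)\le a-1+r(k+1)$, and hence
$$\xi_f(G)\ge k-1+\frac3{k+1}.$$
After rounding up, this is the exact chromatic number $k$.

## 6. A remaining question

The inequality $\bar\vartheta(G)\ge f_p(G)$ holds for all graphs when $p\ge2$, and fails for some graph when $p<3/2$. For $3/2\le p<2$, Theorem 1 proves it when $\bar\vartheta(G)\le1/(2-p)$. I do not know for which $p$ in this interval it holds for all graphs.
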